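\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\one}{\mathbf{1}}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}

\title{Hypergraph Connectivity with Non-adaptive Cut Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cut query to a hidden weighted hypergraph on $n$ vertices names a set $S$ and returns the total weight of the hyperedges that $S$ splits. Chakrabarty and Liao recently found the connected components with $O(n)$ such queries in polylogarithmically many rounds, and left open the trade-off between rounds and queries. For a single round, nothing better than the $O(n^2)$ bound given by querying all pairs was known.

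We show that \emph{one round} of $O(n\log^3 n)$ cut queries finds the components of any hypergraph, with no restriction on the number, sizes or weights of its hyperedges. We also show that one round requires $\Omega(n\log n)$ queries. The algorithm builds on the non-adaptive clustering method of Black, Lee, Mazumdar and Saha, in which large random queries act as pair queries at reconstruction time.

Unlike for graphs, the near-linear bound does not extend to higher connectivity. For every fixed $k\ge2$, deciding $k$-edge-connectivity in one round has query complexity $n^{\log_2 k+O(1)}$, and at least $\Omega(n^2)$. With polynomially many queries in one round, the best approximation ratio for the minimum cut value is $\widetilde\Theta(n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Rubinstein, Schramm and Weinberg \cite{RSW18} asked how many values of a graph's cut function are needed to find its minimum cut, as a step toward understanding symmetric submodular minimization. For graphs, $\widetilde O(n)$ queries find a minimum cut \cite{RSW18,MN20} and $O(n)$ queries find the connected components \cite{AEG22,LC24}. Hypergraphs are the natural next class, and they bring two new difficulties. There may be exponentially many hyperedges, and individual hyperedges cannot in general be identified, since different hypergraphs can have the same cut function \cite{CKN21}. Chakrabarty and Liao \cite{CL26} nevertheless gave a randomized algorithm that finds the components of any weighted hypergraph with $O(n)$ queries in expectation.

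Queries in the same round can be answered in parallel, so the number of rounds is a second resource worth saving \cite{ACK21,KK25}. An algorithm that uses one round is called \emph{non-adaptive}. For graphs, the sketch of Ahn, Guha and McGregor \cite{AGM12} gives a non-adaptive connectivity algorithm with $\widetilde O(n)$ queries (see \cite{ACK21}). That sketch extends to hypergraph streams \cite{GMT15}, but it hashes individual hyperedges, which a cut oracle cannot do. The algorithm of \cite{CL26} can be run in polylogarithmically many rounds, and its authors point out that the trade-off between rounds and queries for hypergraph cuts is not understood. The best earlier one-round bound that we know for general hypergraphs is $O(n^2)$.

One special case has been studied non-adaptively. Pairwise disjoint hyperedges form a clustering, and learning a clustering from queries that count the clusters meeting a set was first proposed in \cite{CL24} as a step toward hypergraph connectivity. Black, Lee, Mazumdar and Saha \cite{BLMS24} solved this clustering problem with a near-linear number of non-adaptive queries. We show that their main idea can be made to work when the hyperedges overlap arbitrarily.

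Formally, the hidden hypergraph $H$ has a known vertex set $V$ of size $n\ge2$. Its hyperedges $e\subseteq V$ have size at least two and positive real weights $w_e$. Writing $\one[\cdot]$ for an indicator, the oracle returns
\begin{equation}\label{eq:cut}
f(S)=\sum_e w_e f_e(S),\qquad\text{where}\quad f_e(S)=1-\one[e\cap S=\emptyset]-\one[e\subseteq S].
\end{equation}
Two vertices are \emph{adjacent} if some hyperedge contains both. The minimum cut value is $\lambda=\min_{\emptyset\ne S\subsetneq V}f(S)$. A hypergraph with integer weights is \emph{$k$-edge-connected} if $\lambda\ge k$. We write $S+v$ for $S\cup\{v\}$ and $\overline S$ for $V\setminus S$, and logarithms are to base $2$. Lower bounds apply to randomized algorithms with success probability $2/3$.

\subsection{Results}

Table~\ref{tab:results} summarizes the bounds.

\paragraph{Connectivity.} Our main result is that one round costs only a polylogarithmic factor.

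\begin{theorem}[Theorem~\ref{thm:main}, informal]
A randomized, non-adaptive, polynomial-time algorithm finds the connected components of any weighted hypergraph with $O(n\log^3n)$ cut queries.
\end{theorem}

Even simple graphs need $\Omega(n/\log n)$ queries with any number of rounds (see \cite{AEG22}). So the theorem determines the query complexity of connectivity, up to logarithmic factors, for every number of rounds. Some logarithmic loss is unavoidable, and in particular the linear bound of \cite{CL26} cannot be reached in one round.

\begin{theorem}[Theorem~\ref{thm:nlogn}, informal]
Deciding non-adaptively whether a weighted hypergraph is connected requires $\Omega(n\log n)$ cut queries.
\end{theorem}

\paragraph{Higher connectivity.} For graphs, linear sketches decide $k$-edge-connectivity in one round with $\widetilde O(kn)$ queries \cite{AGM12}. For hypergraphs, the exponent of $n$ grows with $k$.

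\begin{theorem}[Theorems~\ref{thm:k-upper} and~\ref{thm:k-lower}, informal]
For fixed $k\ge2$, the non-adaptive query complexity of $k$-edge-connectivity is $\Omega(n^{\lfloor\log k\rfloor+1})$ and $O(n^{\lceil\log k\rceil+3})$.
\end{theorem}

\paragraph{Approximating the minimum cut.} With adaptivity, $\lambda$ can be computed exactly from $\widetilde O(n^2)$ queries \cite{CQ21,Jia22}. Without it, only a very weak approximation is possible. A \emph{$\rho$-approximation} is a number in $[\lambda,\rho\lambda]$.

\begin{theorem}[Theorems~\ref{thm:apx-upper} and~\ref{thm:apx-lower}, informal]
One round of $O(n^2\log^2n)$ queries gives an $O(n)$-approximation of $\lambda$. One round of $Q$ queries gives no ratio better than $\Omega(n/\log^2Q)$.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
&\textbf{1 round, upper}&\textbf{1 round, lower}&\textbf{Adaptive}\\
\hline
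Connectivity&$O(n\log^3n)$&$\Omega(n\log n)$&$O(n)$ \cite{CL26}\\
$k$-edge-connectivity, fixed $k\ge2$&$O(n^{\lceil\log k\rceil+3})$&$\Omega(n^{\lfloor\log k\rfloor+1})$&$\widetilde O(n^2)$ \cite{CQ21,Jia22}\\
Ratio for $\lambda$, $\mathrm{poly}(n)$ queries&$O(n)$&$\Omega(n/\log^2n)$&$1$ \cite{CQ21,Jia22}\\
\hline
\end{tabular}
\caption{Bounds for general hypergraphs. The one-round bounds are proved in this paper. Better adaptive bounds for $k$-edge-connectivity are known for even hypergraphs of bounded rank and for linear hypergraphs \cite{CL26}.}
\label{tab:results}
\end{table}

\paragraph{Organization.} The rest of the introduction explains the ideas and lists what remains open. Section~\ref{sec:conn} treats connectivity, Section~\ref{sec:k} treats $k$-edge-connectivity, and Section~\ref{sec:apx} treats approximation. Two standard facts are proved in the appendix.

\subsection{Ideas and Techniques}

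\paragraph{High-level description of the \cite{BLMS24} algorithm.} That algorithm fixes random queries in advance at every power-of-two size, and recovers the clusters in stages. Once the large clusters are known, their contribution to any answer can be subtracted. At the right size, a random query then often has exactly two points left, and it acts as a pair query on them. The algorithm also uses differences of answers as group tests, to read off the name of an isolated point.

We keep the random queries at all scales, the isolation of two points, and the group tests. The subtraction is the step that fails for hypergraphs. Knowing that a set $A$ is connected says nothing about what the hyperedges inside $A$ contribute to an answer, and there may be far too many of them to learn.

\paragraph{Warm up.} Taking second differences in \eqref{eq:cut} gives the following.

\begin{observation}\label{obs:pair}
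For distinct $u,v$ and $T\subseteq V\setminus\{u,v\}$, let $g_{uv}(T)=f(T+u)+f(T+v)-f(T)-f(T+u+v)$. Then, writing $e'=e\setminus\{u,v\}$,
\[
g_{uv}(T)=\sum_{e\supseteq\{u,v\}}w_e\big(\one[e'\cap T=\emptyset]+\one[e'\subseteq T]\big).
\]
\end{observation}

Thus $g_{uv}(\emptyset)>0$ exactly when $u$ and $v$ are adjacent. This is the one-round algorithm with $O(n^2)$ queries.

\subsubsection{Cancelling Hyperedges Without Learning Them}

Order the vertices and query all prefixes and all suffixes of a set $T$. Each $x\in T$ then has two marginal values, one from each direction. Their difference turns out to be the net outflow of $x$ in a network where every hyperedge sends flow from its first vertex in $T$ to its last vertex in $T$. When we sum over a set $A$, every hyperedge whose part in $T$ lies on one side of $A$ cancels. We may choose $A$ after seeing the answers. Cancellation by summing signed incidences is the principle behind \cite{AGM12}. Here the oracle itself supplies the signed incidences, and it does so for hyperedges of any size.

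It remains to choose $T$ so that exactly one adjacent pair crosses from $A$ to $\overline A$. We show that for some density $p$, a random set does this with probability $\Omega(p)$. This probability can be small, but the prefixes and suffixes of such a set cost only about $pn$ queries. We can therefore afford $O(1/p)$ attempts at every density. Group tests on random halves of the set then name a neighbor of $A$, and Bor\r{u}vka's algorithm finishes the job.

\subsubsection{Every Scale Has to Be Paid For}

For the $\Omega(n\log n)$ bound, we join two components by a single hyperedge that has $s$ vertices on one side and one vertex on the other. Each component is filled with hyperedges of large random weight. We show that this noise hides the joining hyperedge unless $\Omega(n)$ queries have size about $n/s$ or co-size about $n/s$. There are $\Omega(\log n)$ well-separated choices of $s$.

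\subsubsection{Hiding Cut Values Behind a Large Set}

Take a set system on a small random set $Y$, and add all of $\overline Y$ to each of its members. Only a query that lies inside $Y$, or whose complement does, can see which system was used. A non-adaptive algorithm can guess only a few elements of $Y$ at once. It therefore sees only low-order intersections of the system, whereas $f(Y)$ is the size of a union. This reduces our remaining lower bounds to the limits of inclusion--exclusion studied by Linial and Nisan \cite{LN90}.

\subsection{Open Questions and Discussion}

Our two bounds for connectivity differ by a factor of $\log^2n$.

\begin{question}
What is the right power of $\log n$ for one round? Do $O(n)$ queries suffice in a constant number of rounds?
\end{question}

For $k$-edge-connectivity, our exponents differ by at most three. The upper bound concerns queries only, and we do not give an efficient decoder for it. We also prove nothing about minimum cuts with more than one round.

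\begin{question}
For fixed $k\ge2$, do $\widetilde O(n^{\lfloor\log k\rfloor+1})$ non-adaptive queries decide $k$-edge-connectivity? How many rounds are needed to compute $\lambda$ from polynomially many queries?
\end{question}

\section{Connectivity with One Round of Cut Queries}\label{sec:conn}

\subsection{An $O(n\log^3n)$ Algorithm}

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1)$, there is a non-adaptive algorithm that makes $O(n\log n\cdot\log^2(n/\delta))$ cut queries and returns the connected components of any weighted hypergraph with probability at least $1-\delta$. It uses $\mathrm{poly}(n,\log(1/\delta))$ arithmetic operations.
\end{theorem}

\paragraph{High-level algorithm description.} Fix a linear order on $V$. For $x\in T\subseteq V$, let $T_{<x}$ and $T_{>x}$ be the elements of $T$ before and after $x$. For $A\subseteq V$ define
\[
D_T(A)=\sum_{x\in T\cap A}\Big(\big(f(T_{<x}+x)-f(T_{<x})\big)-\big(f(T_{>x}+x)-f(T_{>x})\big)\Big).
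\]
Since $f(\emptyset)=0$, the at most $2|T|$ nonempty prefixes and suffixes of $T$ determine $D_T(A)$ for every $A$. Algorithm~\ref{alg:main} maintains a partition of $V$ into clusters. In each of $r$ stages it uses fresh random sets, all queried in advance, to link clusters to their neighbors. A \emph{neighbor} of $A$ is a vertex outside $A$ that is adjacent to a vertex of $A$. The parameters are
\[
L=\lceil\log n\rceil+2,\qquad r=2\lceil\log(4n/\delta)\rceil,\qquad \ell=8\lceil\log(2560\,rn^3/\delta)\rceil .
\]

\begin{algorithm}[ht]
\caption{Connected Components in One Round}\label{alg:main}
\emph{(Query Selection Phase)}\\
\For{$t=1,\dots,r$ and $j=1,\dots,L$}{
 \For{each of $40\cdot2^j$ repetitions}{
  Form $S$ by taking each vertex independently with probability $2^{-j}$\;
  Draw independent uniformly random subsets $T_1,\dots,T_\ell$ of $S$\;
  \textbf{Query} all prefixes and suffixes of $T_1,\dots,T_\ell$\;
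  Store $(S,T_1,\dots,T_\ell)$ as a \emph{batch} of stage $t$ and scale $j$\;
 }
}
\emph{(Reconstruction Phase)}\\
Let $\cC$ be the partition of $V$ into singletons\;
\For{$t=1,\dots,r$}{
 \For{each $A\in\cC$ and each batch $(S,T_1,\dots,T_\ell)$ of stage $t$}{
  Let $J=\{i: D_{T_i}(A)\ne0\}$\;
  If $|J|\ge\ell/8$, \emph{link} $A$ to every vertex of $\big(\bigcap_{i\in J}T_i\big)\setminus A$\;
 }
 Merge each cluster with the clusters containing the vertices it was linked to\;
}
\textbf{Output} $\cC$\;
\end{algorithm}

\paragraph{Analysis.} The next lemma describes what one stage does for one set. We first derive the theorem from it.

\begin{lemma}\label{lem:stage}
Fix $A\subseteq V$, and apply the linking rule to $A$ with the batches of one stage.
\begin{enumerate}
\item[(a)] The probability that $A$ is linked to a vertex that is not its neighbor is at most $\delta/(4rn)$.
\item[(b)] If $A$ has a neighbor, then $A$ is linked to a neighbor with probability at least $3/4$.
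\end{enumerate}
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:main}:} The partition at the start of stage $t$ depends only on the batches of earlier stages. So we may condition on it and apply Lemma~\ref{lem:stage} to each of its clusters. Call a link to a non-neighbor \emph{false}. By part (a), the probability that any false link is ever made is at most $\delta/4$. Until one is made, every cluster lies inside a component.

Call a cluster \emph{unfinished} if it is not a whole component. Let $N_t$ be the number of unfinished clusters after stage $t$, and set $N_t=0$ if a false link has been made by then. Suppose $N_{t-1}>0$. Every unfinished cluster has a neighbor, and that neighbor lies in another unfinished cluster. Let $G$ be the number of unfinished clusters that are linked to a neighbor in stage $t$. Each of these ends up in a merged group of at least two clusters, so $N_t\le N_{t-1}-G/2$. By part (b), the conditional expectation of $G$ is at least $\frac34N_{t-1}$. Hence
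\[
\Pr[N_r\ge1]\le\EX[N_r]\le(5/8)^r\,n\le2^{-r/2}n\le\delta/4 .
\]
The output is therefore correct with probability at least $1-\delta/2$.

\paragraph{Query complexity:} At scale $j$, each $T_i$ has expected size $n2^{-j-1}$. The expected number of queries is thus at most
\[
r\sum_{j=1}^L40\cdot2^j\cdot\ell\cdot n2^{-j}=40\,rL\ell n=O\big(n\log n\cdot\log^2(n/\delta)\big).
\]
To obtain a worst-case bound, redraw all the batches, before asking anything, until the number of queries is at most twice this amount. By Markov's inequality this conditions on an event of probability at least $1/2$, so the failure probability is at most $\delta$. The reconstruction uses only polynomially many additions, subtractions and zero tests on the answers. \qed

\medskip
The proof of Lemma~\ref{lem:stage} rests on two claims. Say that $S$ \emph{isolates} $(u,v)$ for $A$ if $(u,v)$ is the only adjacent pair with $u\in S\cap A$ and $v\in S\setminus A$.

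\begin{claim}\label{clm:flow}
For all $A,T\subseteq V$,
\begin{equation}\label{eq:flow}
D_T(A)=\sum_{e:\,e\cap T\ne\emptyset}w_e\big(1+\one[e\subseteq T]\big)\big(\one[\min(e\cap T)\in A]-\one[\max(e\cap T)\in A]\big).
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] If $v\notin A$ is not a neighbor of $A$, then $D_T(A)$ does not depend on whether $v\in T$.
\item[(ii)] If $S$ isolates $(u,v)$ for $A$ and $T\subseteq S$, then $D_T(A)\ne0$ if and only if $u,v\in T$.
\end{enumerate}
\end{claim}

\begin{proof}
A hyperedge disjoint from $T$ contributes nothing. If $e$ meets $T$ and $x\in T$, then \eqref{eq:cut} gives
\[
f_e(T_{<x}+x)-f_e(T_{<x})=\one[x=\min(e\cap T)]-\one[e\subseteq T]\cdot\one[x=\max(e\cap T)].
\]
The same holds for $T_{>x}$ with $\min$ and $\max$ exchanged. Subtracting and summing over $x\in T\cap A$ gives \eqref{eq:flow}.

For (i), a hyperedge containing $v$ is disjoint from $A$, so its term is zero for every $T$. The other terms do not involve $v$.

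For (ii), the term of $e$ is zero unless $e\cap T$ meets both $A$ and $\overline A$. All vertices of $e$ are pairwise adjacent, so isolation then forces $e\cap T=\{u,v\}$. If $u$ or $v$ is missing from $T$, all terms therefore vanish. If both are present, the nonzero terms come exactly from the hyperedges containing $u$ and $v$. There is at least one such hyperedge, and all their terms have the same sign, which is determined by the order of $u$ and $v$.
\end{proof}

\begin{claim}\label{clm:isolate}
If $A$ has a neighbor, then for some $j\in\{1,\dots,L\}$ a random set of density $p=2^{-j}$ isolates a pair for $A$ with probability at least $p/20$.
\end{claim}

\begin{proof}
Consider the bipartite graph of adjacent pairs between $A$ and $\overline A$. Let it have $m\ge1$ edges and maximum degree $\Delta$, and put $M=\max(\Delta,\sqrt m)$. (Densities of this form are also used in graph learning \cite{AC08}.) We have $1\le M\le\min(m,n)$. Choose $j$ with $4M\le2^j<8M$, so that $j\le L$.

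Fix an edge $uv$ of the bipartite graph and condition on $u,v\in S$. The probability that $S$ contains another of its edges is at most $2\Delta p+mp^2\le9/16$. The events of isolating different pairs are disjoint. So some pair is isolated with probability at least $\frac7{16}mp^2$. Since $mp\ge Mp>1/8$, this is at least $\frac{7}{128}p\ge p/20$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stage}]
(a) Fix a batch and a vertex $v\notin A$ that is not a neighbor of $A$. Condition on $S$ and on all the sets $T_i\setminus\{v\}$. By Claim~\ref{clm:flow}(i), this determines $J$. The events $v\in T_i$ are still independent, each with probability at most $1/2$. So this batch links $A$ to $v$ with probability at most $2^{-\ell/8}$. A stage has fewer than $80\cdot2^L<640n$ batches. A union bound gives $640n^2\,2^{-\ell/8}\le\delta/(4rn)$.

(b) Take the scale from Claim~\ref{clm:isolate}. It has $40/p$ batches, so with probability at least $1-e^{-2}$ the set $S$ of one of them isolates a pair $(u,v)$. Condition on all the sets $S$ and take the first such batch. By Claim~\ref{clm:flow}(ii), $J=\{i:u,v\in T_i\}$. Thus $v\in\bigcap_{i\in J}T_i$, and $|J|$ is binomial with mean $\ell/4$. As $\ell\ge128$, the Chernoff bound gives $\Pr[|J|<\ell/8]\le e^{-\ell/32}\le e^{-4}$. So $A$ is linked to $v$ with probability at least $1-e^{-2}-e^{-4}>3/4$.
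\end{proof}

The same algorithm works for the coverage oracle $\sum_ew_e\one[e\cap S\ne\emptyset]$, because \eqref{eq:flow} then holds without the term $\one[e\subseteq T]$. This is the oracle of \cite{BLMS24}, with clusters that may be weighted and may overlap.

\subsection{An $\Omega(n\log n)$ Lower Bound}

\begin{theorem}\label{thm:nlogn}
Every non-adaptive algorithm that decides whether a weighted hypergraph is connected makes $\Omega(n\log n)$ cut queries.
\end{theorem}

\paragraph{The hard instances.} Let $n$ be large. Choose $j$ uniformly from $\{1,\dots,\lfloor\frac14\log n\rfloor\}$ and put $s=2^j$. Draw vertices $y,z_1,\dots,z_s,z'_1,\dots,z'_s$ independently and uniformly from $V$. They are distinct with probability $1-o(1)$; when they are not, we use an arbitrary distinct choice and count the outcome as a failure below. Let
\[
Z=\{z_1,\dots,z_s\},\qquad Z'=\{z'_1,\dots,z'_s\},\qquad Y=Z'+y,\qquad X=\overline Y .
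\]
Let $\cE$ consist of all subsets of $X$ and all subsets of $Y$ that have at least two elements. The hypergraph $H_0$ has hyperedge set $\cE$, with independent weights uniform in $[1,W]$ for a large $W$. The hypergraph $H_1$ has, in addition, the hyperedge $Z+y$ of weight $1$. Then $H_0$ is disconnected and $H_1$ is connected. Hiding a change of weights in the kernel of the queries follows the approach of \cite{GPRW20}.

\begin{lemma}\label{lem:span}
Let $\cQ$ be a family of $N\le3n\log n$ subsets of $V$ that contains $\emptyset$ and is closed under complements. With probability at least $1-o(1)-O\big(N/(n\log n)\big)$, the sampled vertices are distinct and there are reals $c_e$ such that $f_{Z+y}(T)=\sum_{e\in\cE}c_ef_e(T)$ for all $T\in\cQ$.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:nlogn}:} Suppose an algorithm makes at most $\varepsilon n\log n$ queries, for a small constant $\varepsilon$. Fix its random choices, and add to its queries $\emptyset$ and all complements. The event of Lemma~\ref{lem:span} then has probability at least $0.9$. On this event, $H_1$ with weight vector $w$ on $\cE$ gives the same answers as $H_0$ with weight vector $w+c$. The distributions of $w$ and $w+c$ are at total variation distance at most $\sum_e|c_e|/(W-1)$. There are finitely many choices of $\cQ$ and of the sampled vertices, so some $W$ depending only on $n$ makes this distance at most $0.1$ for all of them. The answers under $H_0$ and $H_1$ are thus at distance at most $0.2$. An algorithm that is correct with probability $2/3$ needs distance at least $1/3$. \qed

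\medskip
The proof of the lemma uses Bondy's theorem, which is proved in Appendix~\ref{sec:useful}.

\begin{fact}[\cite{Bon72}]\label{fact:bondy}
For any finite family $\cF$ of sets, there are at most $|\cF|$ elements $x$ such that two members of $\cF$ have symmetric difference exactly $\{x\}$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
Define
\[
\chi(T)=\one[y\in T]\cdot\one[T\cap Z=\emptyset],\qquad
\psi(T)=\one[y\in T]\cdot\one[|T\cap Z'|\le2],\qquad \phi=\chi-\psi .
\]
The function $\psi$ depends only on $T\cap Y$. Call $T,T'\in\cQ$ a \emph{conflict} if $T\triangle T'\subseteq Y$ and $\phi(T)\ne\phi(T')$.

Suppose that the sampled vertices are distinct and there is no conflict. Then, on $\cQ$, the function $\phi$ depends only on $T\cap X$. So on $\cQ$ we can write $\chi=\phi+\psi$ as a linear combination of functions $\one[e\subseteq T]$, where $e\subseteq X$ or $e\subseteq Y$. We have $\one[e\subseteq T]+\one[e\subseteq\overline T]=1-f_e(T)$ for nonempty $e$, and $f_e=0$ when $|e|=1$. Hence, on $\cQ$,
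\[
f_{Z+y}(T)-f_Z(T)=\chi(T)+\chi(\overline T)
\]
equals a constant plus a combination of the $f_e$ with $e\in\cE$. Taking $T=\emptyset$ shows that the constant is zero. Since $Z\in\cE$, the required coefficients exist.

It remains to bound the probability of a conflict. The probability that two members of $\cQ$ satisfy $T\triangle T'\subseteq Y$ and $|T\triangle T'|\ge3$ is at most $N^2((s+1)/n)^3=o(1)$. So we need only consider conflicts with $|T\triangle T'|\le2$ and with distinct sampled vertices. Note that the two sets in a conflict have the same intersection with $Z$, and at least one of them contains $y$.

Fix $s$ and put $x_T=s|T|/n$. In the estimates below we count intersections with $Z$ and $Z'$ with multiplicity, so that they are binomial. If $B$ is binomial with mean $\mu$, then $\Pr[B\le4]\le16\,\EX[2^{-B}]\le16e^{-\mu/2}$.

\smallskip\noindent\textbf{Case 1:} $y\in T$ and $y\notin T'$. Then $\phi(T)\ne0$. So either $T$ misses $Z$ and has at least three elements in $Z'$, or $T$ meets $Z$ and has at most two elements in $Z'$. Let $\cA$ be the family of queries that meet $Z\cup Z'$ and have at most four elements in at least one of $Z$ and $Z'$. In both situations $T,T'\in\cA$. Moreover, $T\setminus Z'$ and $T'\setminus Z'$ differ exactly in $y$. The family $\{T\setminus Z':T\in\cA\}$ is independent of $y$. By Fact~\ref{fact:bondy}, this case has probability at most
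\[
\frac{\EX|\cA|}{n}\le\frac1n\sum_{T\in\cQ}\min\big(2x_T,\,32e^{-x_T/2}\big).
\]

\noindent\textbf{Case 2:} $y\in T\cap T'$. Then one of the two sets has at most two elements in $Z'$, and the other has three or four. They differ in some $z'_i$. Let $Z'_i$ be $Z'$ without $z'_i$, and let $\cB_i$ be the family of queries that contain $y$ and have at most four elements in $Z'_i$. Then $T,T'\in\cB_i$, and $T\setminus Z'_i$ and $T'\setminus Z'_i$ differ exactly in $z'_i$. The family $\{T\setminus Z'_i:T\in\cB_i\}$ is independent of $z'_i$. By Fact~\ref{fact:bondy} and $s-1\ge s/2$, this case has probability at most
\[
\sum_{i=1}^s\frac{\EX|\cB_i|}{n}\le\frac1n\sum_{T\in\cQ}16\,x_Te^{-x_T/4}.
\]

Let $\kappa(x)=\min(2x,32e^{-x/2})+16xe^{-x/4}$. This function is $O(x)$ near zero and decays exponentially, so $\sum_{j\in\mathbb Z}\kappa(2^jx)=O(1)$ uniformly in $x\ge0$. Averaging over the $\Omega(\log n)$ values of $s$, the two cases together have probability $O(N/(n\log n))$.
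\end{proof}

\section{Deciding $k$-Edge-Connectivity}\label{sec:k}

In this section all weights are positive integers.

\subsection{An $O(n^{\lceil\log k\rceil+3})$ Algorithm}

\begin{theorem}\label{thm:k-upper}
For fixed $k\ge2$, there is a family of $O(n^{\lceil\log k\rceil+3})$ cut queries whose answers determine $\min(f(X),k)$ for every $X\subseteq V$. In particular, they determine whether the hypergraph is $k$-edge-connected.
\end{theorem}

We use a version of the fact that a sparse polynomial is nonzero close to the all-ones point (compare \cite{RB91}). It is proved in Appendix~\ref{sec:useful}.

\begin{fact}\label{fact:sparse}
Let $P(T)=\sum_Fc_F\one[F\cap T=\emptyset]$, where $F$ and $T$ range over the subsets of a finite set. Suppose that the $c_F$ are not all zero and that at most $k-1$ of them are positive, where $k\ge2$. Then $P(T)\ne0$ for some $T$ with $|T|\le\lceil\log k\rceil$.
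\end{fact}

\paragraph{Algorithm.} Let $h=\lceil\log k\rceil$ and $q=9k^2(h+1)$. Fix a family $\cU$ of subsets of $V$ such that, for every $K\subseteq V$ with $|K|\le q$, every subset of $K$ equals $R\cap K$ for some $R\in\cU$. By a union bound, $O(2^qq\log n)$ uniformly random sets have this property with positive probability. Query every set of size at most $h+3$. Also query $R\triangle U$ for every $R\in\cU$ and every $U$ with $|U|\le2$. For fixed $k$, this is $O(n^{h+3})$ queries. Answer according to any integer-weighted hypergraph that is consistent with the responses.

\begin{proof}[Proof of Theorem~\ref{thm:k-upper}]
Let $H$ and $H'$ agree on all the queries, and use primes for quantities of $H'$. Suppose that $f(X)\le k-1$. We show that $f'(X)=f(X)$, which by symmetry proves the theorem.

Fix $u\in X$ and $v\notin X$. Every hyperedge containing both is cut by $X$, so $H$ has at most $k-1$ such hyperedges and $g_{uv}(\emptyset)\le2(k-1)$. As $g'_{uv}(\emptyset)=g_{uv}(\emptyset)$, the hypergraph $H'$ has at most $2(k-1)$ of them. By Observation~\ref{obs:pair},
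\[
G(T):=g_{uv}(T)-g'_{uv}(T)=\sum_{F\in\cF}c_F\big(\one[F\cap T=\emptyset]+\one[F\subseteq T]\big),
\]
where $|\cF|\le3k$, all $c_F$ are nonzero, and at most $k-1$ of them are positive. The queries show that $G(T)=0$ when $|T|\le h+1$ and when $T=R\setminus\{u,v\}$ with $R\in\cU$.

Suppose that some member of $\cF$ has more than $3k(h+1)$ elements. It then contains a vertex $z$ that lies in no member of size at most $h+1$. For $T\subseteq V\setminus\{u,v,z\}$ with $|T|\le h$, no member containing $z$ fits inside $T+z$. Therefore
\[
0=G(T)-G(T+z)=\sum_{F\in\cF:\,z\in F}c_F\one[(F\setminus\{z\})\cap T=\emptyset].
\]
This contradicts Fact~\ref{fact:sparse}. So every member of $\cF$ has at most $3k(h+1)$ elements, and $G$ depends on at most $q$ vertices. The choice of $\cU$ now shows that $G$ is identically zero.

Finally, list $X=\{u_1,u_2,\dots\}$ and $\overline X=\{v_1,v_2,\dots\}$. Telescoping in both indices gives
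\[
\sum_{i,j}g_{u_iv_j}\big(\{u_1,\dots,u_{i-1},v_1,\dots,v_{j-1}\}\big)=f(X)+f(\overline X)-f(\emptyset)-f(V)=2f(X).
\]
The left side is the same for $H$ and $H'$, so $f'(X)=f(X)$.
\end{proof}

\subsection{An $\Omega(n^{\lfloor\log k\rfloor+1})$ Lower Bound}

\begin{theorem}\label{thm:k-lower}
Let $k\ge1$, $a=\lfloor\log k\rfloor+1$ and $n\ge a+2$. Every non-adaptive algorithm that decides $k$-edge-connectivity makes at least $\frac16(n/a)^a$ cut queries.
\end{theorem}

The following lemma is also used in Section~\ref{sec:apx}. For nonnegative weights $\alpha_F$ on the subsets $F$ of $[t]=\{1,\dots,t\}$, write $\|\alpha\|=\sum_{F\ne\emptyset}\alpha_F$.

\begin{lemma}\label{lem:pad}
Let $1\le t\le n-2$. Let $\alpha,\beta$ be nonnegative weights on the subsets of $[t]$ such that $\|\alpha\|\ne\|\beta\|$ and
\begin{equation}\label{eq:moments}
\sum_{F\supseteq U}\alpha_F=\sum_{F\supseteq U}\beta_F\qquad\text{for every $U\subseteq[t]$ with $|U|<a$.}
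\end{equation}
Then every non-adaptive algorithm that distinguishes $\lambda=\|\alpha\|$ from $\lambda=\|\beta\|$ makes at least $\frac16(n/t)^a$ queries. If $\alpha$ and $\beta$ are integral, so are the weights of the hard instances.
\end{lemma}

\begin{proof}
Identify $[t]$ with a set $Y\subseteq V$ by a uniformly random injection, and let $Z=\overline Y$. The hypergraph $H_\alpha$ has a hyperedge $Z\cup F$ of weight $\alpha_F$ for each $F$ with $\alpha_F>0$. It also has the hyperedge $Z$ and, if $t\ge2$, the hyperedge $Y$, each with additional weight $\max(\|\alpha\|,\|\beta\|)$. Define $H_\beta$ in the same way. In $H_\alpha$, the cut $Y$ has value $\|\alpha\|$, and every other nontrivial bipartition splits $Y$ or $Z$. So the two minimum cut values are $\|\alpha\|$ and $\|\beta\|$.

By \eqref{eq:cut}, the two answers to a query $T$ differ by $\theta(T)+\theta(\overline T)$, where
\[
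\theta(T)=\sum_F(\alpha_F-\beta_F)\,\one[(Z\cup F)\cap T=\emptyset].
\]
This is zero unless $T\subseteq Y$. For $T\subseteq Y$, inclusion--exclusion gives
\[
\theta(T)=\sum_{U\subseteq T}(-1)^{|U|}\sum_{F\supseteq U}(\alpha_F-\beta_F),
\]
which is zero when $|T|<a$. A fixed set of size at least $a$ lies in $Y$ with probability at most $(t/n)^a$. Hence $Q$ queries see any difference with probability at most $2Q(t/n)^a$. This must be at least $1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k-lower}]
Take $t=a$. Let $\alpha$ give weight $1$ to every even subset of $[a]$, and let $\beta$ give weight $1$ to every odd subset. Add $k-2^{a-1}\ge0$ to the weight of $[a]$ in both. Every proper subset of $[a]$ has equally many even and odd supersets, so \eqref{eq:moments} holds. Also $\|\alpha\|=k-1$ and $\|\beta\|=k$. Now apply Lemma~\ref{lem:pad}.
\end{proof}

\section{Approximating the Minimum Cut Value}\label{sec:apx}

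\subsection{An $O(n)$-Approximation}

\begin{theorem}\label{thm:apx-upper}
There is a non-adaptive, polynomial-time algorithm that makes $O(n^2\log^2n)$ cut queries and returns an $O(n)$-approximation of $\lambda$ with probability at least $1-1/n$.
\end{theorem}

\begin{proof}
For each pair $u,v$ and each $j=1,\dots,\lceil\log n\rceil+3$, evaluate $g_{uv}$ on $O(\log n)$ independent random subsets of $V\setminus\{u,v\}$ of density $p=2^{-j}$. Let $m_j$ be the median value, and put $\omega_{uv}=\sum_j2^{-j}m_j$. We compare $\omega_{uv}$ with $\omega^*_{uv}=\sum_ew_e/|e|$. In this definition and in the next paragraph, $e$ ranges over the hyperedges containing $u$ and $v$.

Let $W_j$ be the weight of the hyperedges with $|e|\le2^j/8$. In expectation, a random set meets hyperedges carrying at most $W_j/8$ of this weight. By Markov's inequality and Observation~\ref{obs:pair}, $g_{uv}(T)\ge W_j/2$ with probability at least $3/4$. Since $p\le1/2$, we also have $\EX[g_{uv}(T)]\le2\sum_ew_e(1-p)^{|e|-2}$, and $g_{uv}(T)$ is at most four times this bound with probability at least $3/4$. By the Chernoff bound, with probability at least $1-1/n$ all the medians satisfy
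\[
W_j/2\le m_j\le8\sum_ew_e(1-2^{-j})^{|e|-2}.
\]
Each $e$ is counted in $W_j$ for some $j$ with $2^j<16|e|$, so $\omega_{uv}\ge\omega^*_{uv}/32$. Also
\[
\sum_{j\ge1}2^{-j}(1-2^{-j})^{|e|-2}\le2\int_0^1(1-x)^{|e|-2}\,dx\le\frac4{|e|},
\]
so $\omega_{uv}\le32\,\omega^*_{uv}$.

In the graph with weights $\omega^*$, a cut $X$ has value $\sum_ew_e|e\cap X|\,|e\setminus X|/|e|$, where the sum is now over all hyperedges. This value lies between $f(X)/2$ and $nf(X)/4$. Hence $64$ times the minimum cut value of the graph with weights $\omega$ lies in $[\lambda,512n\lambda]$.
\end{proof}

\subsection{An $\Omega(n/\log^2Q)$ Lower Bound on the Ratio}

\begin{theorem}\label{thm:apx-lower}
If a non-adaptive algorithm makes at most $Q\ge2$ cut queries and returns a $\rho$-approximation of $\lambda$, then $\rho=\Omega(n/\log^2Q)$.
\end{theorem}

Weights with the properties we need are known to exist \cite{LN90}. We give an explicit choice, modeled on \v{S}palek's dual polynomial for OR \cite{Spa08}.

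\begin{proof}
Put $t=\lfloor n/2\rfloor$, $b=\lceil\log(6Q)\rceil$ and $M=\lfloor(t-1)/b^2\rfloor$. If $M=0$ there is nothing to prove, since $\rho\ge1$. Otherwise let $I$ consist of $0$ and the numbers $s_j=j^2M+1$ for $j=0,\dots,b$. For $s\in I$ define
\[
c_s=\prod_{s'\in I\setminus\{s\}}\frac1{s-s'} .
\]
As $|I|=b+2$, Lagrange interpolation gives $\sum_{s\in I}c_sP(s)=0$ for every polynomial $P$ of degree at most $b$.

For each $s\in I$, spread the signed weight $c_s$ evenly over the subsets of $[t]$ of size $s$. The total signed weight of the supersets of $U$ is $\sum_sc_s\binom{s}{|U|}/\binom{t}{|U|}$, which vanishes when $|U|\le b$. Let $\beta$ consist of the absolute values of the weights that have the sign of $c_1$, and let $\alpha$ consist of the absolute values of the others. Then \eqref{eq:moments} holds with $a=b+1$.

We have $|c_1|=1/(M^b(b!)^2)$. For $1\le j\le b$,
\[
|c_{s_j}|=\frac{2}{s_jM^b\,(b-j)!\,(b+j)!}\le\frac{2|c_1|}{j^2M}.
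\]
Therefore $\|\beta\|\ge|c_1|$ and $\|\alpha\|<4|c_1|/M$. If $\rho\le M/4$, the algorithm distinguishes $\lambda=\|\alpha\|$ from $\lambda=\|\beta\|$. By Lemma~\ref{lem:pad} this takes at least $2^{b+1}/6>Q$ queries, a contradiction. So $\rho>M/4=\Omega(n/\log^2Q)$.
\end{proof}

\appendix

\section{Useful Lemmas}\label{sec:useful}

\begin{proof}[Proof of Fact~\ref{fact:bondy}]
For each such element $x$, choose one pair of members that differ exactly in $x$, and join them by an edge. Around a cycle of the resulting graph on $\cF$, every element would be toggled an even number of times. But each element labels only one edge. So the graph is a forest, and it has at most $|\cF|$ edges.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:sparse}]
Put $\xi_i=\one[i\notin T]$, so that $P=\sum_Fc_F\prod_{i\in F}\xi_i$. Multilinear monomials are linearly independent, so $P$ is not identically zero. Let $T_0$ be an inclusion-minimal set with $P(T_0)\ne0$. We may assume that $T_0\ne\emptyset$. On the subsets of $T_0$, the function $P$ equals $P(T_0)\prod_{i\in T_0}(1-\xi_i)$, whose expansion has $2^{|T_0|-1}$ positive coefficients. The coefficient of $\prod_{i\in U}\xi_i$ in this restriction is also equal to $\sum_{F:\,F\cap T_0=U}c_F$, and this sum is positive for at most $k-1$ sets $U$. Hence $2^{|T_0|-1}\le k-1$, which gives $|T_0|\le\lceil\log k\rceil$.
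\end{proof}

\end{document}
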